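\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\var{\operatorname{var}}
\def\cov{\operatorname{cov}}
\def\Poi{\operatorname{Poi}}
\def\diag{\operatorname{diag}}
\def\Lm{\Lambda_{\rm mean}}
\def\Lv{\Lambda_{\rm var}}
\def\Lr{\Lambda_{\rm rare}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Forgetting a Planting in Labeled and Unlabeled Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare $m$ balls thrown uniformly into $n$ bins with the model in which $k$ of the balls are planted in a fixed arrangement. For labeled bins, one Gaussian formula gives the total variation distance to within $O(1/k+1/\sqrt n)$ for all $m$, $n$ and all plantings, and both error terms are sharp. For unlabeled bins, we find the asymptotic distance for every planting, and a necessary and sufficient condition for it to vanish.
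\end{abstract}

\section{Introduction}

A structure planted in a random object becomes invisible once enough randomness is added. In a few models the whole transition is known, in the form of a limit for the total variation distance between the planted and unplanted distributions. Perkins \cite{P} obtained such a limit for $k\gg\sqrt n$ balls planted in $n$ labeled bins. He divided plantings into Flat, Hilly and Intermediate regimes and found a Gaussian profile in each, with an unspecified $o(1)$ error.

Perkins also proposed the same problem for unlabeled bins. He described the answer for two plantings, one ball in each bin and all balls in one bin, and left the general case open. Narang, Perkins and Wee \cite{NPW} recently solved the graph analogue of the second example, a planted star. For general plantings the problem is related to sparse mixture detection \cite{I,DJ}, and to the comparison of a shuffled independent sample with an i.i.d.\ one. Roos \cite{R}, Han and Niles-Weed \cite{HN} and Liang and Han \cite{LH} prove dimension-free inequalities for that comparison. An exact profile requires the limit of the likelihood ratio as well.

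We treat both problems. For labeled bins we remove the hypothesis on $k$ and the scaling assumptions on $m$, and prove a uniform error bound of the best possible order. For unlabeled bins we determine the asymptotic distance for every planting and every number of balls. The unlabeled distance need not have a Gaussian profile, and the threshold can be smaller than the labeled one by a factor of $n$.

\section{Preliminaries}

A planting $A=(a_1,\dots,a_n)$ puts $a_i$ balls in bin $i$, with $n\ge2$ and $k=\sum a_i\ge1$. As in \cite{P}, $ST$ is the law of the loads after $m\ge k$ uniform throws, and $PL$ is the law of $A$ plus $m-k$ uniform throws. We write $TV(m,n)$ for their total variation distance, and $UTV(m,n)$ for the distance when only the multiset of loads is seen. Set
\[
\mu=\frac mn,\quad \kappa=\frac kn,\quad \rho=\frac km,\quad \lam=\mu-\kappa,\quad V=\frac1n\sum_i(a_i-\kappa)^2 .
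\]
The standard normal distribution function is $\Phi$, and $\br s=1+|s|$. The letters $c,C$ denote positive constants that may change from line to line.

Let $P=\Poi(\mu)$, let $Q_i$ be the law of $a_i+\Poi(\lam)$, and let $Q=\frac1n\sum Q_i$. The \emph{Poisson model} compares $\PP=P^{\otimes n}$ with $\QQ=\bigotimes Q_i$. In the unlabeled problem the coordinates of $\QQ$ are put in uniformly random order. This model makes sense for real $m$, and conditioning on the total load $S=j\ge k$ gives the original problem with $j$ balls.

In either problem, let $w(j)$ be one minus the distance with $j$ balls, with $w(j)=0$ for $j<k$. Throwing an extra ball cannot increase the distance, so $w$ is nondecreasing. With $\bar w(m)=1-\|\PP-\QQ\|_{TV}$, conditioning on $S$ gives
\begin{equation}\label{sand}
\sum_j\min\{\PP(S=j),\QQ(S=j)\}w(j)\le\bar w(m)\le\sum_j\max\{\PP(S=j),\QQ(S=j)\}w(j).
\end{equation}

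\section{Main Results}

\begin{thm}\label{lab}
There is an absolute constant $C$ such that for all $n$, $m$ and $A$,
\[
\Big|TV(m,n)-\Big(2\Phi\big(\tfrac\sigma2\big)-1\Big)\Big|\le C\Big(\frac1k+\frac1{\sqrt n}\Big),\qquad\text{where}\quad \sigma^2=\frac{Vn^2}m+\frac{k^2n}{2m^2}.
\]
Neither $1/k$ nor $1/\sqrt n$ can be replaced by a function of smaller order.
\end{thm}

The three regimes of \cite{P} correspond to which term of $\sigma^2$ dominates. So the formulas of \cite{P} hold whenever $k,n\to\infty$, however slowly. If one of $k,n$ stays bounded, the limits are as follows.

\begin{prop}\label{bdry}
\begin{enumerate}
\item If the nonzero $a_i$ are fixed, $n\to\infty$ and $\mu\to\mu_0\in(0,\infty)$, then $TV(m,n)$ tends to the distance between $\bigotimes\Poi(\mu_0)$ and $\bigotimes(a_i+\Poi(\mu_0))$, both products being over the planted bins.
\item If $n$ is fixed, $k\to\infty$, $\rho\to\rho_0<1$ and $Vn^2/m\to y^2$, then $TV(m,n)$ tends to the distance between $N(0,I_{n-1})$ and $N(ye_1,(1-\rho_0)I_{n-1})$.
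\end{enumerate}
\end{prop}

For unlabeled bins the role of $\sigma^2$ is played by
\[
h=n\sum_{z\ge0}\delta(z),\qquad \delta(z)=\big(\sqrt{Q(z)}-\sqrt{P(z)}\big)^2 .
\]
Let $n\to\infty$ and $m\gg\sqrt n$; smaller $m$ is treated below. Every such sequence has a subsequence in one of two regimes, and in each we define a set $B$ of common loads.
\begin{itemize}
\item \emph{Heavy regime:} $\mu\to\infty$. Put $B=\{z:n\sqrt\mu\,P(z)\ge1\}$.
\item \emph{Light regime:} $\mu=O(1)$, and there is $z_*=z_*(n)$ with $nP(z_*-1)\to\infty$ and $\beta:=nP(z_*)=O(1)$. Put $B=\{0,\dots,z_*-1\}$.
\end{itemize}
Let $G=Q(\,\cdot\mid B)$ and $P_B=P(\,\cdot\mid B)$. Let $\phi_0,\dots,\phi_d$ be the orthonormal polynomials of $G$, with positive leading coefficients. For $(Y_1,\dots,Y_n)\sim\PP$, let $N$ be the number of $Y_j$ outside $B$, and put
\[
\xi_r=\frac1{\sqrt n}\sum_{j:Y_j\in B}\phi_r(Y_j),\qquad g_r(x)=\frac1{\sqrt{1-\rho^r}}\exp\Big(-\frac{\rho^rx^2}{2(1-\rho^r)}\Big).
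\]
With $p_i=1-Q_i(B)$, and $q_i=Q_i(z_*)$ in the Light regime, define
\begin{gather*}
\Lm=\prod_{j:Y_j\in B}\frac{G(Y_j)}{P_B(Y_j)},\qquad \Lv=\prod_{r=2}^dg_r(\xi_r),\\
\Lr=\prod_i(1-p_i)\ \text{ (Heavy)},\qquad
\Lr=\frac{[x^N]\prod_i(1-p_i+q_ix)}{e^{-\beta}\beta^N/N!}\ \text{ (Light)}.
\end{gather*}

\begin{thm}\label{unl}
Let $n\to\infty$ and $m\gg\sqrt n$. If $h\to\infty$ or $k/m\to1$, then $UTV(m,n)\to1$. If $h=O(1)$ and $\limsup k/m<1$, then in both regimes
\[
UTV(m,n)=1-\E\min\{1,\Lm\Lv\Lr\}+o(1).
\]
\end{thm}

The three factors record three traces of the planting. It moves the expected histogram of the loads, it makes the histogram fluctuate less, and it may put single bins at rare loads.

\begin{cor}\label{cor}
Let $n\to\infty$ and $m\gg\sqrt n$.
\begin{enumerate}
\item $UTV(m,n)\to0$ if and only if $k=o(m)$ and $h\to0$.
\item Suppose $k=o(m)$, $h=O(1)$, and $n\sum_{z:|Q(z)/P(z)-1|>\eps}\delta(z)\to0$ for every $\eps>0$. Then $UTV(m,n)=2\Phi(\sqrt h)-1+o(1)$.
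\end{enumerate}
\end{cor}

The remaining range $m=O(\sqrt n)$ is the birthday problem. Under $ST$, with high probability no bin holds three balls, so $UTV\to1$ if some $a_i\ge3$. Otherwise only the number of bins with two balls matters. If $b$ bins have $a_i=2$, the usual Poisson approximation for collisions shows that $UTV$ is within $o(1)$ of the distance between $\Poi(m^2/2n)$ and $b+\Poi((m^2-k^2)/2n)$.

\paragraph{Two Special Cases}
Define the Charlier polynomials by $\sum_rC_r(z;\mu)t^r/r!=(1+t)^ze^{-\mu t}$. They are orthogonal for $P$, with squared norms $r!\mu^r$, and $\E_{Q_i}C_r(\cdot\,;\mu)=C_r(a_i;\kappa)$. Therefore
\[
h\le n\sum_z\frac{(Q(z)-P(z))^2}{P(z)}=\sum_{r\ge2}\frac{n\bar C_r^2}{r!\mu^r},\qquad \bar C_r=\frac1n\sum_iC_r(a_i;\kappa).
\]
\begin{enumerate}
\item Plant $k$ balls in distinct bins, $\sqrt n\ll k\le n$, and let $m\sim ck^2/\sqrt n$. Here $\bar C_r=(1-r)(-\kappa)^r$. The term $r=2$ tends to $1/(2c^2)$ and the others sum to $O(\kappa\rho)$. The degree two component $f$ of $Q/P$ has $n\E_Pf^4=O(1/n+n/m^2)=o(1)$. So Corollary \ref{cor} gives $UTV\to2\Phi(1/(2\sqrt2c))-1$. The case $k=n$ is in \cite{P}.
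\item Let $A$ be the outcome of $k\gg\sqrt n$ uniform throws. Any $\lceil n/2\rceil$ of the $a_i$ have bounded density with respect to independent $\Poi(\kappa)$ variables, so $\E_Ah\le C\sum_{r\geq 2}\rho^r$. Thus a typical planting is forgotten in unlabeled bins exactly when $m\gg k$. Labeled bins need $m\gg kn$.
\end{enumerate}

Section \ref{labsec} proves the bound in Theorem \ref{lab}, and Section \ref{lowsec} proves its sharpness and Proposition \ref{bdry}. Section \ref{unlsec} proves Theorem \ref{unl} and Corollary \ref{cor}. The technical lemmas are proved in Sections \ref{normsec} and \ref{calcsec}.

\section{Labeled Bins}\label{labsec}

Put $\eps=1/k+n^{-1/2}$ and $\eta=1/\mu+\rho$. We may assume that $\eps$ is below a small absolute constant. We always have $\rho\le\sigma\sqrt{2/n}$. If $k\le n/2$ then $nV\ge k/2$, so $1/\mu\le2\sigma^2/k$; otherwise $1/\mu\le2\rho$. Hence
\begin{equation}\label{eta}
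\eta\le C\eps\,\sigma(1+\sigma).
\end{equation}

\begin{lem}\label{pois}
If $\sigma\le2\log(1/\eps)$, then $\bar w(m)=2\Phi(-\sigma/2)+O(\eps)$.
\end{lem}

\begin{proof}[Proof of the bound in Theorem \ref{lab}]
First let $\sigma\le\log(1/\eps)$, and use the Poisson model at $m_\pm=m(1\pm n^{-1/2})$. A sum of independent indicators with means $\pi_i$ is within $\sum\pi_i^2/\sum\pi_i$ of the Poisson law of the same mean \cite{BH}. Passing to a limit, the two laws of $S$ are within $k/m_\pm=O(\eta)$ of each other. Under each, $S$ is on the same side of $m$ as $m_\pm$ except with probability $O(e^{-c\mu})=O(\eta^2)$. By (\ref{sand}) and monotonicity,
\[
(1-C\eta)w(m)\le\bar w(m_+),\qquad \bar w(m_-)\le(1+C\eta)w(m)+C\eta^2 .
\]
Replacing $m$ by $m_\pm$ multiplies $\sigma$ by $1+O(n^{-1/2})$, and so changes $\Phi(-\sigma/2)$ by $O(\eps)$. By (\ref{eta}), both $\eta\Phi(-\sigma/2)$ and $\eta^2$ are $O(\eps)$. Lemma \ref{pois} now gives the bound.

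If $\sigma>\log(1/\eps)$, increase $m$ until $\sigma$ lies between $\frac12\log(1/\eps)$ and $\log(1/\eps)$. By monotonicity, the original $w(m)$ and $2\Phi(-\sigma/2)$ are both $O(\eps)$.
\end{proof}

\subsection{Proof of Lemma \ref{pois}}

Write $O^*(y)$ for a quantity bounded by $C(1+\sigma)^Cy$ with $C$ absolute. By (\ref{eta}), anything that is $O^*(\sqrt\eta)$ is small. Put
\[
\alpha_i=a_i/\mu,\qquad b_i=\alpha_i-\rho,\qquad \theta_i=b_i\sqrt\mu,\qquad v_i=\theta_i^2+\alpha_i^2/2 .
\]
Then $\sum v_i=\sigma^2(1+O(\eta))$, $|b_i|\le\sqrt{\eta v_i}$ and $\alpha_i\le\eta+\sqrt{\eta v_i}$.

Let $X_i=\log(Q_i/P)$ and $X=\sum X_i(Y_i)$, so that $\bar w=\E\min(1,e^X)$ under $\PP$. With $DF(z)=F(z+1)-F(z)$,
\begin{equation}\label{incr}
DX_i(z)=\log(1-\rho)-\log(1-\alpha_i/u),\qquad u=(z+1)/\mu .
\end{equation}
We redefine $X_i$ on all $z\ge0$ by replacing $u$ in (\ref{incr}) with the nearest point of $[\frac12,\frac32]$ and requiring $\E e^{X_i}=1$. Nothing changes if $a_i=0$. Otherwise the old and new laws $e^{X_i}P$ are proportional on $|z-\mu|\le\mu/3$. Their successive ratios show that both give this range mass $1-O(e^{-c\mu})$, so $X_i$ changes there by $O(e^{-c\mu})$. At most $\sum a_i^2=O^*(\mu^2)$ bins have $a_i\ge1$. Hence $\E\min(1,e^X)$ changes by $O^*(\eta^3)=O(\eps)$.

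Let $M_i(s)=\E e^{sX_i}$ and $T=\eta^{-1/2}K^{-1}(1+\sigma)^{-K}$, where $K$ is a large absolute constant. Following Tikhomirov's method \cite{T}, we use a differential equation for the transform. The next lemma is proved in Section \ref{onebin}.

\begin{lem}\label{ode}
For $0\le\Re s\le1$ and $|\Im s|\le T$,
\[
M_i'(s)=\big(\E X_i+v_is+v_ib_is(1-s)+O^*(\eta v_i\br s^3)\big)M_i(s)+O^*(\eta v_i\br s)M_i(\Re s).
\]
The error terms are continuous in $s$, and their bounds do not depend on $K$.
\end{lem}

We also need a smoothing inequality with error of order $T^{-2}$. Fix a smooth even $\psi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. For any random variable $X$ with characteristic function $f$, and any $T\ge1$,
\begin{equation}\label{smooth}
\E e^{-|X|/2}=\frac1{2\pi}\int\frac{\psi(t/T)\,\Re f(t)}{t^2+1/4}\,dt+O\Big(T^{-2}\int_{-T}^T|f(t)|\,dt\Big).
\end{equation}
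Indeed, $e^{-|x|/2}=\frac1{2\pi}\int e^{itx}(t^2+\frac14)^{-1}dt$. After two integrations by parts, the part of this integral removed by $\psi$ is $O(T^{-1}(1+T^2x^2)^{-1})$. Esseen's concentration inequality \cite{Pe} says that every interval of length $1/T$ has probability $O(T^{-1}\int_{-T}^T|f|)$. Summing over such intervals gives (\ref{smooth}).

Let $M=\prod M_i$ and $\vartheta=\sum v_ib_i=O^*(\sqrt\eta\,\sigma^2)$. Since $|M_i(s)|\le M_i(\Re s)$,
\[
M'(s)=\big(\E X+\sigma^2s+\vartheta s(1-s)+O^*(\eta\sigma^2\br s^3)\big)M(s)+O^*(\eta\sigma^2\br s)M(\Re s).
\]
Integrate $M'/M$ along $[0,1]$ and use $M(0)=M(1)=1$. This gives
\[
\E X=-\tfrac12\sigma^2-\tfrac16\vartheta+O^*(\eta\sigma^2),\qquad M(\tfrac12)=e^{-\sigma^2/8}(1+O^*(\eta\sigma^2)).
\]
The function $f(t)=M(\frac12+it)/M(\frac12)$ is the characteristic function of $X$ under the law $\tilde\PP$ proportional to $e^{X/2}\PP$. For $|t|\le T$ it satisfies $f'=\Psi'f+O^*(\eta\sigma^2\br t)$, where $\Psi(0)=0$ and
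\[
\Psi'(t)=-\sigma^2t+i\vartheta(t^2+\tfrac1{12})+O^*(\eta\sigma^2\br t^3).
\]
For $K$ large, $\Re(\Psi(t)-\Psi(t'))\le1-\sigma^2(t^2-t'^2)/4$ whenever $0\le t'\le t\le T$. Variation of constants therefore gives $f=e^\Psi+O^*(\eta)$. The term in $\vartheta$ is a pure phase, so it affects the real part only to second order:
\[
\Re f(t)=e^{-\sigma^2t^2/2}+O^*(\eta)\big(1+\br t^2e^{-\sigma^2t^2/8}\big),\qquad \int_{-T}^T|f|=O^*(1/\sigma).
\]
Apply (\ref{smooth}) to $X$ under $\tilde\PP$ and to $N(0,\sigma^2)$. We get
\[
\tilde\E e^{-|X|/2}=2e^{\sigma^2/8}\Phi(-\sigma/2)+O^*(\eta/\sigma).
\]
Finally $\E\min(1,e^X)=M(\frac12)\tilde\E e^{-|X|/2}$, and $O^*(\eta/\sigma)e^{-\sigma^2/8}=O(\eps)$ by (\ref{eta}). \qed

\section{Lower Bounds on the Error}\label{lowsec}

\begin{proof}[Proof of Proposition \ref{bdry}]
The likelihood ratio is $L=n^k\prod(z_i)_{a_i}/(m)_k$, in falling factorial notation, and $TV=\E_{ST}(1-L)_+$. Part 1 follows because the loads of finitely many bins converge to independent Poisson variables. Part 2 follows from the local limit theorem for the multinomial distribution.
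\end{proof}

\paragraph{The term $1/k$.}
Plant $k$ balls in distinct bins, take $m=kn$ and let $n\to\infty$. Then $\sigma\to1$, and the limiting pair has $M(s)=(\E(Z/k)^s)^k$ with $Z\sim\Poi(k)$. The second, third and fourth moments of $Z/k-1$ are $k^{-1}$, $k^{-2}$ and $3k^{-2}+k^{-3}$. Taylor expansion gives, for $|t|\le c\sqrt k$,
\[
\log M(\tfrac12+it)=-(t^2+\tfrac14)\Big(\frac12+\frac1{4k}-\frac{it}{3k}\Big)+O(\br t^5k^{-3/2}).
\]
For fixed $K$ and $c\sqrt k\le|t|\le K\sqrt k$, the central limit theorem bounds $|\E(Z/k)^{1/2+it}|$ away from $1$, so $M$ is exponentially small. Apply (\ref{smooth}) with $T=K\sqrt k$, and let $k\to\infty$ and then $K\to\infty$. The limiting distance is
\[
2\Phi\big(\tfrac12\sqrt{1+1/(2k)}\big)-1+o(1/k),
\]
which differs from $2\Phi(\frac12)-1$ by order $1/k$.

\paragraph{The term $1/\sqrt n$.}
Take all $a_i$ equal, and let $k\to\infty$ with $\rho\to\sqrt{2/n}$. Again $\sigma\to1$. Put $\nu=n-1$. By Proposition \ref{bdry}, the limiting distance is that between $\sqrt{\nu/2}\,\log(\chi^2_\nu/\nu)$ and its shift by
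\[
l=\sqrt{\nu/2}\,\big|\log(1-\sqrt{2/n})\big|=1+(2n)^{-1/2}+O(1/n).
\]
This variable has a unimodal density, so the distance is the largest mass of an interval of length $l$. On bounded sets the density is $\Phi'(y)(1-y^3/(3\sqrt{2\nu})+O(1/n))$. The best interval is within $O(n^{-1/2})$ of being centered, and the odd term vanishes on a centered interval. The distance is thus $2\Phi(l/2)-1+O(1/n)$, which differs from $2\Phi(\frac12)-1$ by order $n^{-1/2}$. This completes the proof of Theorem \ref{lab}.

\section{Unlabeled Bins}\label{unlsec}

We use two lemmas, proved in Sections \ref{normsec} and \ref{specsec}. In the first, $G$ is any finitely supported law, $1=\phi_0,\dots,\phi_d$ is any orthonormal basis of $L^2(G)$, and $\xi_r=n^{-1/2}\sum_j\phi_r(Y_j)$. All of these may depend on $n$.

\begin{lem}\label{mix}
Let $F_1,\dots,F_n\ll G$ be probability measures, let $u_i=(\E_{F_i}\phi_r)_{1\le r\le d}$, and let $\rho\to\rho_0<1$. Suppose that
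\begin{enumerate}
\item $|\sum u_i|^2=o(n)$ and $\max|u_i|^2=o(n)$;
\item $\frac1n\sum u_iu_i^T-\diag(\rho^r)\to0$ in trace norm;
\item $\|\phi_r\|_\infty=o(\sqrt n)$ for each fixed $r$.
\end{enumerate}
Let $\Gamma$ be the density with respect to $G^{\otimes n}$ of a uniformly shuffled sample from $\bigotimes F_i$. Then $\Gamma-\prod_{r=1}^dg_r(\xi_r)\to0$ in $L^1(G^{\otimes n})$.
\end{lem}

\begin{lem}\label{spec}
In either regime, let $h=O(1)$ and $\rho\to\rho_0<1$. Put $\hat u_{ir}=\sum_{z\in B}Q_i(z)\phi_r(z)$ and $\hat u_i=(\hat u_{ir})_{1\le r\le d}$.
\begin{enumerate}
\item With $\PP$-probability $1-o(1)$, every load lies in $B$ (Heavy) or in $B\cup\{z_*\}$ (Light). Also $nP(B^c)$ and $\sum p_i$ are $O(1)$, and $\max_B|z-\mu|=O((1+\sqrt\mu)\log n)$.
\item Eventually $d\ge2$. The variance of $G$ is $(1+o(1))\mu$, and $\max_B|\phi_r|=o(\sqrt n)$ for each fixed $r$.
\item $\max|\hat u_i|^2=o(n)$, and $\frac1n\sum\hat u_i\hat u_i^T-\diag(\rho^r)\to0$ in trace norm.
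\end{enumerate}
\end{lem}

The partial products of the $g_r$ are uniformly bounded, and $|g_r(x)-1|\le C\rho^r(1+x^2)$. Since $\E\xi_r^2\le1$ under i.i.d.\ sampling from $G$,
\begin{equation}\label{tail}
\E_G\Big|\prod_{r>R}g_r(\xi_r)-1\Big|\le C\rho^R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{unl}]
We pass to subsequences freely. Until the last step, assume $\rho\to\rho_0<1$. Write $\Lambda=\Lm\Lv\Lr$.

\paragraph{Cases where the distance tends to $1$.}
Under $\PP$ and $\QQ$, the total $(S-m)/\sqrt m$ obeys a local limit theorem with variance $1$ and $1-\rho_0$ respectively. So (\ref{sand}) gives $w(m)\le C\bar w(m)$.

Let $F=\prod_j\sqrt{Q(Y_j)/P(Y_j)}$. Then $\E_\PP F=(1-h/2n)^n$, and the arithmetic--geometric mean inequality gives $\E_\QQ F^{-1}\le(1-h/2n)^n$. By Cauchy--Schwarz,
\begin{equation}\label{hell}
\bar w(m)\le\sum\sqrt{\PP\QQ}\le(\E_\PP F\cdot\E_\QQ F^{-1})^{1/2}\le e^{-h/2}.
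\end{equation}
This settles $h\to\infty$, so let $h=O(1)$.

Suppose that $\max p_i\to1$ (Heavy), or that some $a_i>z_*$ (Light). Then $\bar w\to0$ by Lemma \ref{spec}(1). Also $\Lr\to0$, while $\E\Lm=1$ and $\Lv$ is bounded. So the formula holds in this case.

We may now assume $p_i\le1-c$ for every $i$, apart from Light bins with $a_i=z_*$, which have $p_i=1$. In the Light regime this holds because $a_i<z_*$ implies $1-p_i\ge e^{-\lam}$.

\paragraph{The likelihood ratio in the Poisson model.}
Under $\QQ$, let $I$ be the set of bins, before shuffling, whose loads are outside $B$. Its size is tight. Condition on $I$ and on the positions and values of these loads. The other coordinates are then a shuffled sample from the laws $F_i=Q_i(\,\cdot\mid B)$, $i\notin I$, for which $u_i=\hat u_i/(1-p_i)$.

We check that the hypotheses of Lemma \ref{mix} hold in probability. The vector $\sum_{i\notin I}u_i$ has mean $\sum\hat u_i=0$, and mean square at most $C\sum p_i\max|\hat u_i|^2=o(n)$. In trace norm, $\sum_{i\notin I}u_iu_i^T$ differs from $\sum_i\hat u_i\hat u_i^T$ by at most $C(|I|+\sum p_i)\max|\hat u_i|^2=o(n)$. Lemma \ref{spec} supplies the rest.

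So, up to $o(1)$ in $L^1$, the coordinates in $B$ have density $g_1(\xi_1)\Lv$ with respect to i.i.d.\ sampling from $G$. On the event of Lemma \ref{spec}(1), with $N$ bounded, the positions and values of the other coordinates have likelihood ratio $(1+o(1))\Lr$. Hence
\begin{equation}\label{LR}
\frac{d\QQ}{d\PP}=g_1(\xi_1)\Lambda+o(1)\qquad\text{in $\PP$-probability.}
\end{equation}

\paragraph{Fixing the number of balls.}
We first show that
\begin{equation}\label{mean}
\text{the means of $G$ and $P_B$ are both } \mu+o(\sqrt m/n).
\end{equation}
Our assumption on the $p_i$ and Lemma \ref{spec}(1) give $|a_i-\kappa|=O((1+\sqrt\mu)\log n)$. By H\"older's inequality with the fourth central moment of $\Poi(\lam)$,
\[
\sum_i\sum_{z\notin B}Q_i(z)|z-\mu|\le\max_i|a_i-\kappa|\sum_ip_i+(\lam+3\lam^2)^{1/4}\sum_ip_i^{3/4}=o(\sqrt m),
\]
because $\sum p_i^{3/4}=O(n^{1/4})$. As $Q$ has mean $\mu$, this proves (\ref{mean}) for $G$. The same argument applies to $P_B$.

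It follows that $\xi_1=(S-m)/\sqrt m+o(1)$ in probability. By the local limit theorem, the likelihood ratio of $S$ is $g_1(\xi_1)+o(1)$. Dividing (\ref{LR}) by it, the likelihood ratio conditional on $S$ is $\Lambda+o(1)$. Monotonicity of $w$ now gives
\begin{equation}\label{squeeze}
\E[\min(1,\Lambda)\mid S\le m]-o(1)\le w(m)\le\E[\min(1,\Lambda)\mid S\ge m]+o(1).
\end{equation}
It remains to show that $\xi_1$ is asymptotically independent of $\Lambda$.

Condition on $N$, which fixes $\Lr$. The loads in $B$ are i.i.d.\ from $P_B$, and the moments in this paragraph are taken under $P_B$. The ratio $\ell=G/P_B$ has $\|\sqrt\ell-1\|_2^2=O(1/n)$. By Cauchy--Schwarz and Lemma \ref{spec}(2), $\E\phi_r=O(n^{-1/2})$ and $\E\phi_r\phi_{r'}=1_{r=r'}+o(1)$. In particular each $\xi_r$ is asymptotically normal with variance $1$ and bounded mean, and $\xi_1$ has mean $o(1)$ by (\ref{mean}). Fix $s\in[0,\frac12]$ and real $t_1,\dots,t_R$, and put
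\[
U_1=\frac{t_1\phi_1}{\sqrt n},\qquad U=\sum_{r=2}^R\frac{t_r\phi_r}{\sqrt n},\qquad f=\ell^se^{iU}-1 .
\]
Then $\|f\|_2=O(n^{-1/2})$, $\|f-s(\ell-1)-iU\|_1=O(1/n)$ and $\|U_1\|_\infty=o(1)$. Therefore
\[
\cov(f,e^{iU_1})=is\cov(\ell,U_1)-\cov(U,U_1)+o(1/n)=o(1/n),
\]
where $\cov(\ell,U_1)=-\E U_1=o(1/n)$ by (\ref{mean}).

Taking $(n-N)$th powers, the transform $\E[\Lm^s\exp(i\sum t_r\xi_r)]$ asymptotically factors into a function of $t_1$ and a function of the other variables. These transforms determine the subsequential limit laws, since $\E\Lm=1$. So $\xi_1$ is asymptotically independent of $(N,\Lm,\xi_2,\dots,\xi_R)$. By (\ref{tail}), dropping the factors $r>R$ changes $\Lm\Lv$ by $O(\rho^R)$ in $L^1$. Letting $R\to\infty$, both sides of (\ref{squeeze}) equal $\E\min(1,\Lambda)+o(1)$. This proves the formula.

\paragraph{The case $k/m\to1$.}
Keep $\rho_0<1$ for the moment, and let $J$ be an interval centered at $0$. In the nondegenerate case above, bound $\min(1,\Lambda)$ by $1$ when $\xi_2\in J$ and by $\Lambda$ otherwise. The factor $\Lm$ changes the sampling law to $G$. Then $\Lv$ changes the limit law of $\xi_2$ to $N(0,1-\rho_0^2)$. So
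\[
w(m)\le\Pr[N(0,1)\in J]+\Pr[N(0,1-\rho_0^2)\notin J]+o(1).
\]
In the other cases $w(m)\to0$. Optimizing over $J$, we always have
\begin{equation}\label{low}
\liminf UTV(m,n)\ge\|N(0,1)-N(0,1-\rho_0^2)\|_{TV}.
\end{equation}
If $k/m\to1$, increase $m$ to $\lceil k/\rho_0\rceil$, apply (\ref{low}) and monotonicity, and let $\rho_0\uparrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We start with part 2. Here $\Lv\to1$ by (\ref{tail}). The Lindeberg hypothesis and $nP(B^c)=O(1)$ give $n\sum_{z\notin B}\delta(z)\to0$. So $n\|\sqrt\ell-1\|_2^2=h+o(1)$. Expanding $\log\ell$ to second order in $\sqrt\ell-1$, the Lindeberg--Feller theorem shows that $\log\Lm$ is asymptotically $N(-2h,4h)$.

It remains to show $\Lr\to1$. In the Heavy regime, or if $\beta\to0$, we have $\sum p_i\to0$, which suffices. Otherwise $\sum q_i=\beta+o(1)$ and $\sum(p_i-q_i)\to0$. By Poisson approximation it is enough to prove $\max q_i\to0$.

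If $\mu$ is bounded below, $q_i\ge c$ forces $z_*-a_i=O(1)$. Then $p_i-q_i$ is bounded below, a contradiction. If $\mu\to0$, the bins with $a_i<z_*$ have $q_i\le\lam\to0$. They already contribute at least $(\lam/z_*)\,nQ(z_*-1)=\beta+o(1)$ to $\sum q_i$. This leaves no room for a bin with $a_i=z_*$, which would have $q_i\to1$.

Sufficiency in part 1 is the case $h\to0$ of part 2. Conversely, let $UTV\to0$. Theorem \ref{unl} and (\ref{low}) give $h=O(1)$ and $\rho\to0$. Then (\ref{LR}) gives $\bar w(m)=w(m)+o(1)\to1$, and (\ref{hell}) gives $h\to0$.
\end{proof}

\section{The Limit of a Shuffled Sample}\label{normsec}

We prove Lemma \ref{mix}. The expansion of the second moment through complex Gaussians and elementary symmetric polynomials follows \cite{HN}; see also \cite{R}. The value $\prod(1-\rho^{2r})^{-1/2}$ has the form of the lower bound in \cite{LH}. We show that it is the exact limit, and then identify $\Gamma$ as in small subgraph conditioning \cite{J}.

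Let $\zeta$ be a standard complex Gaussian vector in $\mathbb C^d$, let $x_i=\sum_ru_{ir}\zeta_r$, and let $e_j$ be the $j$th elementary symmetric polynomial in $x_1,\dots,x_n$. Expanding the product and using Wick's formula,
\[
\E\Gamma^2=\frac1{n!}\sum_{\pi\in S_n}\prod_i(1+u_i\cdot u_{\pi(i)})=\E\sum_{j=0}^nT_j,\qquad T_j=\frac{(n-j)!}{n!}|e_j|^2 .
\]
Put $b=n^{-1/2}\sum x_i$ and $y=1+\frac1n\sum|x_i|^2$. For $t>0$, Cauchy's estimate for $\prod(1+zx_i)$ on $|z|=t$ and the arithmetic--geometric mean inequality give
\[
|e_j|^2\le t^{-2j}\big(1+2t|b|/\sqrt n+t^2(y-1)\big)^n\le t^{-2j}e^{|b|^2}(1+t^2y)^n .
\]
Take $t^2y=j/(n-j)$, passing to the limit when $j=n$. Since $l!\,e^l/l^l$ increases with $l$, for every $\gamma>1$ we obtain
\[
T_j\le e^{|b|^2}(ey/j)^j\le\gamma^{-j}e^{|b|^2+\gamma y}.
\]
Fix $\gamma>1$ with $\gamma\rho_0<1$. By hypotheses 1 and 2, $|b|^2+\gamma(y-1)$ is a nonnegative Hermitian form in $\zeta$, with bounded trace and with norm bounded away from $1$. So $e^{|b|^2+\gamma y}$ is bounded in $L^p$ for some $p>1$, and we may take limits term by term.

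Let $W=\sum_{r=1}^d\rho^r\zeta_r^2$. In probability, $b\to0$ and $\frac1n\sum x_i^2-W\to0$. Also $\max|x_i|^2/n\to0$, since $\E\sum|x_i|^4=2\sum|u_i|^4=o(n^2)$. Hence $\prod(1+zx_i/\sqrt n)-e^{-z^2W/2}\to0$ locally uniformly in $z$, and so coefficient by coefficient. The law of $W$ is rotation invariant, so
\[
\E\Gamma^2=\E\sum_j\frac{|W/2|^{2j}}{j!^2}+o(1)=\E|e^{-W/2}|^2+o(1)=\prod_{r=1}^d(1-\rho^{2r})^{-1/2}+o(1).
\]

Fix $R$, taking $R=d$ if $d$ is constant along the subsequence. By hypothesis 3, $(\xi_1,\dots,\xi_R)$ is asymptotically normal under both $G^{\otimes n}$ and $\bigotimes F_i$. Under the first it is standard. Under the second its mean is $o(1)$ and its covariance is $\diag(1-\rho^r)+o(1)$. To see this, note that $\frac1n\sum_i\E_{F_i}\phi_r\phi_{r'}$ differs from $1_{r=r'}$ by at most $|\frac1n\sum u_i|\,\|\phi_r\|_\infty=o(1)$.

The function $\Gamma_R=\prod_{r\le R}g_r(\xi_r)$ is bounded and continuous in $\xi$, and $g_r$ is the density of $N(0,1-\rho^r)$ with respect to $N(0,1)$. Thus $\E\Gamma\Gamma_R$ and $\E\Gamma_R^2$ both equal $\prod_{r\le R}(1-\rho^{2r})^{-1/2}+o(1)$. It follows that $\limsup\E(\Gamma-\Gamma_R)^2\le C\rho_0^{2R}$. Together with (\ref{tail}), this proves the lemma. \qed

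\section{Calculations}\label{calcsec}

\subsection{One bin: proof of Lemma \ref{ode}}\label{onebin}

Drop the index $i$. Put $s_0=\Re s$, $\bar X=\E X$, $x=(z-\mu)/\sqrt\mu$ and $x_2=x^2-x/\sqrt\mu-1$. Under $P$ the functions $1,x,x_2$ are orthogonal, with $\E x^2=1$ and $\E x_2^2=2$. Summation by parts gives
\begin{equation}\label{parts}
\E[xF]=\sqrt\mu\,\E[DF],\qquad \E[x_2F]=\sqrt\mu\,\E[x\,DF].
\end{equation}
Let $\gamma=\log\frac{1-\rho}{1-\alpha}=b(1+b/2+O^*(\eta))$. By (\ref{incr}), $|DX-\gamma|\le C\alpha\min(1,\br x/\sqrt\mu)$, and
\begin{equation}\label{taylor}
DX=\gamma-\alpha(u-1)+\alpha(u-1)^2+O(\alpha^2|u-1|+\alpha|u-1|^3),
\end{equation}
where $u-1=x/\sqrt\mu+1/\mu$. Summing the increments,
\begin{equation}\label{expand}
X=\bar X+\gamma\sqrt\mu\,x-\tfrac12\alpha x_2+U,\qquad \E U=0,\qquad |U|\le C(\alpha^2+\alpha/\sqrt\mu)\br x^4 .
\end{equation}
In particular $|X-\bar X|\le C\sqrt v\br x^4$.

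The weights $e^{s_0X}P$ have successive ratios $e^{s_0DX}/u$. Once $|x|\ge C(1+\sigma)$, each outward step therefore multiplies the weight by at most $e^{-1/\sqrt\mu}$. So for fixed $j$,
\begin{equation}\label{mom}
\E[\br x^je^{s_0X}]=O^*(M(s_0)).
\end{equation}
By Jensen's inequality, $e^{s_0\bar X}\le M(s_0)\le1$.

\paragraph{Bins with $v\le\eta$.}
Here $|b|\le\eta$ and $\alpha\le2\eta$. By (\ref{parts}) and (\ref{taylor}),
\[
\E[xX]=\gamma\sqrt\mu+O(\alpha^2+\alpha/\mu),\qquad \E[x_2X]=-\alpha+O(\alpha^2+\alpha/\mu).
\]
The part of $X$ orthogonal to $1,x,x_2$ has squared norm at most $\E U^2=O(\eta v)$. So $\var X=v+O^*(\eta v)$. Since $\|X-\bar X-\theta x\|_3=O^*(\eta)$ and is also $O(\sqrt v)$,
\[
\E(X-\bar X)^3=\theta^3/\sqrt\mu+O^*(\eta v)=O^*(\eta v).
\]
Also $1-e^{\bar X}\le\E[|X-\bar X|e^X]=O^*(\sqrt v)$, so $e^{\bar X}\ge\frac12$. Taylor's theorem and (\ref{mom}) now give
\[
\E e^{s(X-\bar X)}=1+O^*(|s|^2v),\qquad \E[(X-\bar X)e^{s(X-\bar X)}]=vs+O^*(\eta v\br s^3).
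\]
The first quantity is close to $1$ by the choice of $T$. Hence $M'/M=\bar X+vs+O^*(\eta v\br s^3)$. As $|b|\le\eta$, the term $vbs(1-s)$ fits in the error.

\paragraph{Bins with $v>\eta$.}
Here $\alpha^2\le4\eta v$, so $|U|=O^*(\eta\sqrt v)\br x^4$. Let $F=e^{sX}$, and write $\mathcal E$ for any quantity that is $O^*(\br sM(s_0))$. We have $\E U=0$ and $|F-e^{s\bar X}|\le|s||X-\bar X|(e^{s_0X}+e^{s_0\bar X})$. So (\ref{mom}) gives $\E[UF]=\eta v\,\mathcal E$.

Since $|s|\le\sqrt\mu$, (\ref{taylor}) gives
\[
\frac{DF}F=e^{sDX}-1=(e^{s\gamma}-1)-\frac{s\alpha e^{s\gamma}x}{\sqrt\mu}+O^*\big(\br s\eta\sqrt{v/\mu}\big)\br x^3 .
\]
Inserting this in (\ref{parts}),
\begin{align*}
(1+s\alpha e^{s\gamma})\E[xF]&=\sqrt\mu(e^{s\gamma}-1)M+\eta\sqrt v\,\mathcal E,\\
\E[x_2F]&=\sqrt\mu(e^{s\gamma}-1)\E[xF]+\alpha\,\mathcal E .
\end{align*}
Both $|s\alpha|$ and $|s\gamma|$ are small by the choice of $T$. Now $M'=\E[XF]$, so (\ref{expand}) yields
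\[
M'=\bigg(\bar X+\mu\,\frac{\big(\gamma-\frac\alpha2(e^{s\gamma}-1)\big)(e^{s\gamma}-1)}{1+s\alpha e^{s\gamma}}\bigg)M+\eta v\,\mathcal E .
\]
Both $\alpha$ and $\gamma$ equal $b+O^*(\eta)$, and $b^2=O^*(\eta)$. So the second term in the large parentheses is $\mu\gamma^2s(1-sb+O^*(\eta\br s^2))$. Finally $\mu\gamma^2=v(1+b+O^*(\eta))$, which gives the stated form. \qed

\subsection{The histogram: proof of Lemma \ref{spec}}\label{specsec}

Let $\pi$ be the mass function of $\Poi(\lam)$. We often use $Q\le2P+2\delta$. In particular $\sum p_i\le2nP(B^c)+2h$.

Consider the nonnegative form
\[
\mathcal K(f,f')=\frac1n\sum_i\E_{Q_i}[f1_B]\,\E_{Q_i}[f'1_B]
\]
on $L^2(G)$. It has norm at most $1$, and its matrix entries are $\mathcal K(\phi_r,\phi_{r'})=\frac1n\sum_i\hat u_{ir}\hat u_{ir'}$. Its trace is $Q(B)\sum_B\tau(z)$, where
\[
\tau(z)=\frac{\sum_iQ_i(z)^2}{\sum_iQ_i(z)}\le\max\pi\qquad(0/0=0).
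\]
Call $z$ \emph{central} if $|x|\le R$, where $x=(z-\mu)/\sqrt\mu$ (Heavy), or if $z\le R$ (Light). The main estimate is
\begin{equation}\label{tr}
\lim_{R\to\infty}\limsup_{n\to\infty}\sum_{z\in B\text{ not central}}\tau(z)=0 .
\end{equation}
We will also show that $\mathcal K(\phi_r,\phi_{r'})-\rho^r1_{r=r'}\to0$ for fixed $r,r'$, and that the trace is $\sum_{r=0}^d\rho^r+o(1)$. For nonnegative matrices these two facts imply convergence in trace norm.

The bound on $\hat u_i$ follows from (\ref{tr}), because $|\hat u_i|^2\le\sum_BQ_i^2/Q$. The non-central part of this sum is at most $n$ times the sum in (\ref{tr}). The central part is $o(n)$ by the estimates for $Q$ below.

\paragraph{Heavy regime.}
Where $|x|\ge R$, each outward step divides $P$ by at least $1+R/\sqrt\mu$. For fixed $R$ and $K$, all central $z$ eventually have $n\sqrt\mu P(z)\ge K$. Since $R$ is arbitrary, $nP(B^c)\to0$, and only $o(\sqrt\mu)$ values of $z$ satisfy $1\le n\sqrt\mu P(z)<K$. Also $|x|=O(\log n)$ on $B$. This proves part 1.

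We have $\|Q-P\|_{TV}\to0$, and $Q\le2P+2\delta$ bounds the moments of $x$ under $G$. These moments therefore converge to the Gaussian ones. So $\phi_r$, as a polynomial in $x$, converges to the normalized Hermite polynomial. This proves part 2.

For (\ref{tr}), let $l=\lceil\sqrt\mu\rceil$. The ratio $\pi(y)/\pi(y+l)$ is at most $C\exp(C|y-\lam|/\sqrt\lam)$. The same bound holds for $\pi(y)/\pi(y-l)$ when $y\ge\lam/2$. On the other hand, $\sqrt\lam\,\pi(y)=O(e^{-C'|y-\lam|/\sqrt\lam})$ for every fixed $C'$. So in these ranges
\[
\pi(y)^2\le C\mu^{-1/2}\pi(y\pm l),
\]
while $\pi(y)\le e^{-c\mu}$ for $y<\lam/2$. For non-central $z$, let $z'=z\pm l$, with the sign chosen away from $\mu$. Then
\[
\tau(z)\le\frac C{\sqrt\mu}\frac{Q(z')}{Q(z)}+e^{-c\mu}1_{z\le\mu},\qquad \frac{P(z')}{P(z)}\le\Big(1+\frac{|x|}{\sqrt\mu}\Big)^{-l}\le\frac C{x^2}.
\]
Sum over the non-central $z$ with $n\sqrt\mu P(z)\ge K$ and $Q(z)\ge P(z)/4$, using $Q(z')\le2P(z')+2\delta(z')$. The result is at most $C/R+Ch/K+o(1)$.

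The other $z\in B$ either have $n\sqrt\mu P(z)<K$, or have $\delta(z)\ge K/(4n\sqrt\mu)$. There are at most $o(\sqrt\mu)+4h\sqrt\mu/K$ of them, and each has $\tau(z)\le C/\sqrt\mu$. Letting $K\to\infty$ proves (\ref{tr}).

Under $Q$, the variable $x$ is the sum of a uniformly chosen $\theta_i=(a_i-\kappa)/\sqrt\mu$ and an independent term converging to $N(0,1-\rho_0)$. By characteristic functions, the empirical law of the $\theta_i$ converges to $N(0,\rho_0)$. By the local limit theorem, $\sqrt\mu\,Q_i(z)$ is uniformly within $o(1)$ of the $N(\theta_i,1-\rho_0)$ density at $x$. In particular $\sqrt\mu\,Q(z)-\Phi'(x)\to0$ uniformly on central $z$.

So the kernel of $\mathcal K$ converges locally uniformly to Mehler's kernel with parameter $\rho_0$. That kernel has the Hermite polynomials as eigenfunctions, with eigenvalues $\rho_0^r$. The matrix entries converge by truncating the $\phi_r$ and using $\|\mathcal K\|\le1$. The trace converges by (\ref{tr}).

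\paragraph{Light regime.}
We may assume that $\mu\to\mu_0$, and that $z_*$ is constant or tends to infinity. If it is constant, then $\mu_0=0$. In both cases $P(z_*+1)/P(z_*)\to0$ and $z_*=O(\log n)$, which gives part 1. Since $m^2/n\to\infty$, we have $z_*\ge3$.

Let $\eps_z=(nP(z))^{-1/2}$. Geometric growth gives $\sum_B\eps_z\to0$, and $Q(z)/P(z)=1+O(\eps_z)$ on $B$. Hence $\phi_r^2\le1/G=o(n)$ on $B$, and part 2 follows.

Choose a bin uniformly and write its load as $a+y$, where $y\sim\pi$. Robbins' identity \cite{Ro} gives, for $z\in B$ and fixed $j$,
\[
\E[(y)_j\mid a+y=z]=\lam^j\frac{Q(z-j)}{Q(z)}=(1-\rho)^j(z)_j\,(1+O(\eps_z)).
\]
Up to the error, these are the factorial moments of $\operatorname{Bin}(z,1-\rho)$. So the conditional fourth moment of $y-(1-\rho)z$ is $O(z^2+\eps_zz^4)$. For $z\ge1$ this gives
\[
\Pr[y\le(1-\rho)z/2\mid a+y=z]\le C(z^{-2}+\eps_z).
\]
Now $\tau(z)=\E[\pi(y)\mid a+y=z]$ and $\pi(y)\le C/(1+y^2)$. Hence $\tau(z)\le C(z^{-2}+\eps_z)$, which proves (\ref{tr}).

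For fixed $z$, the same moments show that the conditional law $\nu_z$ of $a$ converges to $\operatorname{Bin}(z,\rho_0)$. In the orthonormal basis $1_z/\sqrt{G(z)}$, the form $\mathcal K$ has entries
\[
Q(B)\sum_a\sqrt{\nu_z(a)\nu_{z'}(a)\pi(z-a)\pi(z'-a)} .
\]
If $\mu_0>0$, their limits are the entries obtained when $a\sim\Poi(\rho_0\mu_0)$. That form is diagonal in the Charlier polynomials, with eigenvalues $\rho_0^r$, because $\E[C_r(a+y;\mu_0)\mid a]=C_r(a;\rho_0\mu_0)$. Moreover $\sqrt G\phi_r$ converges in $\ell^2$ to $\sqrt{\Poi(\mu_0)}$ times the normalized Charlier polynomial.

If $\mu_0=0$, the limit matrix is $\diag(\rho_0^z)$. Here $(z)_r\sqrt{G(z)/(r!\mu^r)}\to1_{z=r}$ in $\ell^2$, so Gram--Schmidt gives $\sqrt G\phi_r\to1_{z=r}$.

In both cases the matrix entries converge as required, and the trace converges by (\ref{tr}). \qed

\section{Concluding Remarks}

\paragraph{Rates for Unlabeled Bins}
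Theorem \ref{unl} is asymptotic in $n$, and we have not obtained a rate for it. Our proof uses compactness in (\ref{tr}) and in Lemma \ref{mix}. A quantitative version would have to control the loads near the boundary of $B$ more closely.

\paragraph{Unequal Bins}
Both problems make sense when balls land in the bins with unequal probabilities. For unlabeled bins the standard distribution is then itself a shuffled sample. Lemma \ref{mix} is a natural starting point, but it would be needed on both sides of the comparison.

\begin{thebibliography}{99}
\bibitem{BH} A. D. Barbour and P. Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.
\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32 (2004), 962--994.
\bibitem{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
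\bibitem{I} Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6 (1997), 47--69.
\bibitem{J} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.
\bibitem{LH} Y. Liang and Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
\bibitem{NPW} I. Narang, W. Perkins and T. L. H. Wee. Optimal detection of planted stars via a random energy model. arXiv:2602.15585.
\bibitem{P} W. Perkins. The forgetfulness of balls and bins. \emph{Random Structures Algorithms} 42 (2013), 250--267. arXiv:1004.5373.
\bibitem{Pe} V. V. Petrov. \emph{Sums of Independent Random Variables}, Chapter III. Springer, 1975.
\bibitem{Ro} H. Robbins. An empirical Bayes approach to statistics. \emph{Proc. Third Berkeley Symp.} 1 (1956), 157--163.
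\bibitem{R} B. Roos. Closeness of convolutions of probability measures. \emph{Bernoulli} 16 (2010), 23--50.
\bibitem{T} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.
\end{thebibliography}

\end{document}
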